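\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sy}{\mathbb S}
\newcommand{\eps}{\varepsilon}

\title{Type II Blowup of Navier--Stokes\\ with Smooth Viscosity and No Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Type~II singularity of OpenAI and of Lei and Ren can be
sustained with no external force, provided the scalar viscosity may depend
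smoothly on space and time. The result holds on $\RR^3$ and on $\TT^3$. The
viscosity is arbitrarily close to one in any given $C^m$ norm, the kinetic
energy decreases, and the initial data are dense in $L^2_\sigma$. For constant
viscosity we obtain blowup with a smooth force that vanishes to infinite order
on the whole terminal time slice. The energy, the support of the force and its
$C^m$ norm can then be made small simultaneously.

The proof has two steps. Small high-frequency waves in the terminal data cancel
the Taylor series of the pressure error at the singular point, at every order
in time. Oscillations of the viscosity then cancel the remaining force on a
sequence of shrinking time windows. We do not obtain Type~II blowup with
constant viscosity and zero force.
\end{abstract}

\tableofcontents

\section{Introduction}

Smooth solutions of the three-dimensional Navier--Stokes equations
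\begin{equation}\label{eq:NS}
 \partial_tu+(u\cdot\nabla)u+\nabla p=\Delta u+f,\qquad \Div u=0,
\end{equation}
can become unbounded in finite time under a smooth force. OpenAI \cite{OpenAI}
found the first example in September 2026. Lei and Ren explained it in
\cite{PartI,PartII} and simplified it in \cite{LR}. The singularity is of
Type~II, and the force acts up to and at the singular time.

Here we remove the force and let the viscosity vary instead. With
$Du=\nabla u+(\nabla u)^{\mathsf T}$, we consider
\begin{equation}\label{eq:NSv}
 \partial_tu+(u\cdot\nabla)u+\nabla p=\Div(\nu\,Du),\qquad \Div u=0,
 \qquad \nu=1+a(t,x)>0 .
\end{equation}
This equation has no source of energy or momentum. Its smooth solutions satisfy
\begin{equation}\label{eq:energy}
 \|u(t)\|_{L^2}^2+\int_0^t\!\!\int\nu|Du|^2\,dx\,ds=\|u(0)\|_{L^2}^2 .
\end{equation}

\subsection{Background and main results}

The main result of \cite[Corollary~1.3]{LR} has two parts. A compactly supported
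solution of \eqref{eq:NS} starts from rest and blows up at the rate
$(1-t)^{-(1+\delta)/2}$, for some $0<\delta<1/200$. A restart and a dilation
give the same rate with a force that is small in
$L^{4/3}_tL^2_x\cap L^\infty_{t,x}$. Under this dilation the initial energy and
the support tend to infinity.

We keep the exponent $\delta$ of \cite{LR}. We say that $u$ has a \emph{Type~II
singularity at $(T,0)$} if it is smooth for $0\le t\le T$ away from that point
and, for $t$ close to $T$,
\begin{equation}\label{eq:rate}
 c(T-t)^{-\frac{1+\delta}2}\le|u(t,0)|\le\|u(t)\|_{L^\infty}
 \le C(T-t)^{-\frac{1+\delta}2}|\log(T-t)|^{C},\qquad c>0 .
\end{equation}
Let $\Omega$ be $\RR^3$ or $\TT^3=\RR^3/\mathbb Z^3$, and write
$H^\infty=\bigcap_mH^m(\Omega)$.

\begin{theorem}[Blowup without forcing]\label{thm:main}
Let $U_0\in C_c^\infty(\Omega)$ be divergence free, let $m\ge0$, and let
$0<\eps<1/2$. There exist $0<T<\eps$, a function $a\in C^\infty(\RR\times\Omega)$
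and a divergence-free $u_0\in H^\infty$ with $\|u_0-U_0\|_{L^2}<\eps$ such that
the following hold.

\emph{(i) The viscosity.} We have $\|a\|_{C^m(\RR\times\Omega)}<\eps$. The
function $a(t,\cdot)$ vanishes unless $t$ lies in a subset of $(0,T)$ of
measure at most $\eps T$. If $\Omega=\RR^3$, then $a$ is a Schwartz function and
$\curl u_0$ has compact support.

\emph{(ii) The solution.} Equation \eqref{eq:NSv} has a solution
$u\in C^\infty([0,T);H^\infty)$ with $u(0)=u_0$. It satisfies \eqref{eq:energy}
and has a Type~II singularity at $(T,0)$.

\emph{(iii) The equivalent force.} The field $\Div(aDu)$, extended by zero for
$t\ge T$, is smooth and has $C^m$ norm less than $\eps$.
\end{theorem}

By (iii), $u$ also solves \eqref{eq:NS} with a small smooth force. The next
statement has the form of \cite[Corollary~1.3]{LR}. Its first two parts concern
constant viscosity.

\begin{corollary}[Forces that end at or before the blowup time]\label{cor:force}
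Let $\Omega=\RR^3$, $m\ge0$ and $0<\eps<1/2$. In each of the following cases
there is a solution with bounded energy, finite dissipation and a Type~II
singularity at $(T,0)$.

\emph{(i)} Equation \eqref{eq:NS} holds with $T=1$, $u(0)=0$, and a force
$f\in C_c^\infty((0,\infty)\times\RR^3)$ that vanishes for $t\ge1$.

\emph{(ii)} Equation \eqref{eq:NS} holds with $T<\eps$, $\|u(0)\|_{L^2}<\eps$, and
a force $f\in C^\infty([0,\infty)\times\RR^3)$ supported in $[0,T]\times B_\eps$
with $\|f\|_{C^m}<\eps$.

\emph{(iii)} Equation \eqref{eq:NSv} holds with $T=1$, $u(0)=0$, a Schwartz
function $a$ with $\|a\|_{C^m}<\eps$, and an added force
$f\in C_c^\infty((0,1)\times\RR^3)$.
\end{corollary}

The statement one would most like is Theorem~\ref{thm:main} with $a=0$. We do
not prove it. Our data depend on $\eps$, so we cannot pass to the limit
$\eps\to0$. The time dependence of $a$ is also essential to our method. Finally,
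on $\RR^3$ our velocities decay like $|x|^{-3}$ and are not claimed to have
compact support.

\subsection{Differences from the forced construction}

We take the forced solution as given and use only the properties listed in
Theorem~\ref{thm:LR}. Its force is flat at the singular point. It cannot simply
be dropped, since the available bound for the linearized flow grows faster than
any power of $(1-t)^{-1}$. The equation $\Div(aDu)=f$ is overdetermined for a
scalar $a$, even modulo gradients. We therefore have to change the velocity.

The first step makes the force flat on the whole slice $t=1$. A Taylor expansion
in time would do this if the pressure were local. However, the pressure carries
every distant correction to the singular point, where it multiplies an unbounded
velocity. We cancel its Taylor coefficients there with the Reynolds stress of
small waves. Waves of different frequencies decay at different viscous rates,
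and a Vandermonde matrix separates the orders in time.

The second step steers the solution of \eqref{eq:NSv} along the resulting
trajectory. On each short window we cancel an error of size $E$ with a viscosity
change of size $\sqrt E$, times a fixed power of $(1-t)^{-1}$. Since $E$ is flat,
the viscosity is smooth. The main difficulty is that viscosity acts only where
the strain is nonzero, and the forced solution comes with no lower bound for its
strain. We prescribe the strain in five balls away from the singularity. An
oscillation in time inside these balls creates, through the pressure, a small
nondegenerate strain everywhere else. A second oscillation, out of phase with
the first, acts on that strain. What is left is a stress in the five balls, and
we cancel it with fine laminates.

\subsection{Related results}

Alp\"oge and Buckmaster \cite{AB} have announced a computer-assisted proof of
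unforced blowup with constant viscosity; see the account in \cite{NGS}. Their
singularity is discretely self-similar and of Type~I. We do not use it, and we
know of no Type~II example without a force. Constantin, Ignatova and Vicol
\cite{CIV} show that the force in \cite{OpenAI} can neither vanish near the
singular point nor be analytic in space. Cao, Chi and Nie \cite{CCN} insert the
forced solution into any smooth flow and obtain density of singular forces in
supercritical norms. We use their insertion to approximate $U_0$. Earlier
singular solutions without energy input are due to Scheffer \cite{Scheffer},
with a singular dissipative force, and to Tao \cite{Tao}, with an averaged
nonlinearity.

Several of our tools are classical. Absorbing a flat error into smooth
coefficients goes back to counterexamples to unique continuation \cite{Plis}.
Waves with a prescribed Reynolds stress come from convex integration \cite{DLS}.
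For their effect under viscous decay, see \cite{BP,CP}. Fast oscillations
generate Lie brackets \cite{SL}, and the control of fluids through quadratic
terms was developed in \cite{AS,Shirikyan}. The stress of a laminate is a basic
computation of homogenization \cite{FM}.

\subsection{Organization}

Section~\ref{sec:pre} records the forced solution and some elementary facts.
Section~\ref{sec:flat} makes the force flat at the terminal time.
Section~\ref{sec:alg} describes the stresses generated by the viscosity, and
Section~\ref{sec:window} uses them on one time window. Section~\ref{sec:final}
iterates this step and proves the main results. Appendix~\ref{app} contains two
integral estimates.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Write $\NS(u,p)=\partial_tu+(u\cdot\nabla)u+\nabla p-\Delta u$. Let $\PP$ be the
Leray projection, $G$ the Green function of $\Delta$ on $\Omega$, and
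$\Gamma=-1/(4\pi|x|)$. Let $\Sy$ be the five-dimensional space of symmetric
trace-free matrices. A smooth function is \emph{flat} on a set if all its
derivatives vanish there. A quantity depending on a small parameter is flat if
it is bounded by a multiple of every power of that parameter.

\subsection{The forced singular solution}

\begin{theorem}[\cite{LR}, after \cite{OpenAI}]\label{thm:LR}
There are $0<\delta<1/200$ and smooth fields $u_*,p_*$ on $(-\infty,1)\times\RR^3$,
zero for $t\le0$ and supported in a fixed ball, with $\Div u_*=0$ and the
following properties.

\emph{(a)} The force $\NS(u_*,p_*)$ extends to an element of
$C_c^\infty((0,\infty)\times\RR^3)$ that is flat at $(1,0)$.

\emph{(b)} The energy is bounded, and \eqref{eq:rate} holds with $T=1$.

\emph{(c)} The velocity is smooth up to $t=1$ away from $(1,0)$, and
\begin{equation}\label{eq:tame}
 |\partial_{t,x}^\alpha u_*|\le C_\alpha d^{-4(1+|\alpha|)},\qquad
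 d=\min\{1,|x|+1-t\}.
\end{equation}
\end{theorem}

Parts (a) and (b), and the smoothness in (c), are Corollary~1.3, the axis trace
preceding it, and Section~9 of \cite{LR}. Lemma~9.2 there displays bounds only
for $u_*$ and $\nabla u_*$. The other orders in \eqref{eq:tame} follow from the
estimates used there for the force, as we now recall. Let $r$ be the distance
to the axis and $\lambda$ the similarity scale. On the stress annulus
$r\asymp\lambda\asymp2^{-k}$, the velocity is a sum of polynomially many terms
of size at most $P(k)2^{(1+\delta)k}$, with $P$ a polynomial. Their normalized
coefficients are polynomially bounded at every order \cite[Section~8.4]{LR}.
Each physical derivative costs at most $P(k)2^{(2+3\delta/2)k}$
\cite[proof of Proposition~9.1]{LR}. In the analytic core and the explicit
exterior a derivative costs at most $C(r+\lambda)^{-2}$
\cite[Sections~3.1--3.2]{LR}. Thus
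$|\partial^\alpha u_*|\le C_\alpha(r+\lambda)^{-3(1+|\alpha|)}$ near $(1,0)$.
Since $d\le C(r+\lambda)^{1-\delta}$, this gives \eqref{eq:tame}.

A \emph{reference flow} is a divergence-free field $U$ on
$([0,1]\times\Omega)\setminus\{(1,0)\}$ that is smooth and satisfies
\eqref{eq:tame}. We also require $\NS(U,P)=F$ for $t<1$, where $F$ is smooth on
$[0,1]\times\Omega$ and flat at $(1,0)$. On $\RR^3$, both $U$ and $F$ are
supported in a fixed ball.

\subsection{Impulse and pressure}\label{sec:imp}
Define
\[
 \mathcal I(w)=\int w\quad\text{on }\TT^3,\qquad
 \mathcal I(w)=\Bigl(\tfrac12\int x\times\curl w,\ -\tfrac12\int|x|^2\curl w\Bigr)
 \quad\text{on }\RR^3 .
\]
On $\RR^3$ a compactly supported $g$ has
$\mathcal I(g)=\mathcal I(\PP g)=(\int g,\int x\times g)$. Fix smooth fields $f_i$,
supported in any given small ball, such that the vectors $\mathcal I(f_i)$ form
the standard basis.

A divergence-free field in $H^\infty(\RR^3)$ with exponentially decaying curl is
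$O(|x|^{-3})$, as are its derivatives. For such $w$ we have
$\mathcal I(\Delta w)=0$. Also $\mathcal I(\PP\Div\Sigma)=0$ if $\Sigma$ is
symmetric and is $O(|x|^{-6})$ with its derivatives. Hence, for all solutions
below, only the external force changes $\mathcal I$. This applies to
\eqref{eq:NSv} and to linearized equations as well.

If $\curl g$ is supported in $B_R\subset\RR^3$, then $g=\nabla\pi$ outside $B_R$.
Subtracting the gradient of a cutoff of $\pi$ leaves a field supported in
$B_{2R}$. We use this to make forces compactly supported by changing the
pressure. The operation preserves flatness at $t=1$.

\begin{lemma}\label{lem:green}
Let $P$ be a real polynomial. If $P(\partial)\Gamma$ vanishes on a nonempty open
subset of $\RR^3\setminus\{0\}$, then $|\xi|^2$ divides $P$. If $P$ is
homogeneous, the same holds with $G$ in place of $\Gamma$.
\end{lemma}
\begin{proof}
By analyticity, $P(\partial)\Gamma=Q(\partial)\delta_0$ for a polynomial $Q$.
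Applying $\Delta$ gives $P=|\xi|^2Q$. In the second case $P(\partial)G$ vanishes
off the origin, and $G-\Gamma$ is smooth near the origin. So $P(\partial)\Gamma$
is bounded near zero and homogeneous of negative degree. It therefore vanishes
off the origin.
\end{proof}

We will also use that $|\xi|^2$ is irreducible and divides no nonzero harmonic
polynomial.

\section{A force that is flat at the terminal time}\label{sec:flat}

\begin{proposition}[Terminal flatness]\label{prop:flat}
Let $U$ be a reference flow and let $\eps>0$ be small. There is a
divergence-free $V\in C^\infty([0,1];H^\infty)$, flat at $(1,0)$, with
$\supp V(1)\subset B_\eps$ and $|V(1)|\le\eps$, such that $\bar U=U+V$ satisfies
\[
 \NS(\bar U,\bar P)=\bar F,\qquad \mathcal I(\bar F)=0 .
\]
Here $\bar F$ is smooth on $[0,1]\times\Omega$ and flat on $\{t=1\}$. If
$\Omega=\RR^3$ and $U,F$ are supported in $B_R$ with $R\ge\eps$, then
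$\curl\bar U$ and $\bar F$ are supported in $B_{2R}$.
\end{proposition}

\subsection{The formal equation}
Let $U_k,F_k$ be the coefficients of $(t-1)^k$ in the Taylor series of $U,F$.
The series $U+\sum(t-1)^kV_k$ solves the unforced equation formally when
\begin{equation}\label{eq:rec}
\begin{gathered}
 (k+1)V_{k+1}=\Delta V_k+\PP N_k(V),\\
 N_k(V)=-F_k-\Div\sum_{i+l=k}(U_i\otimes V_l+V_l\otimes U_i+V_i\otimes V_l).
\end{gathered}
\end{equation}
We must choose $V_0$ so that every $V_k$ is flat at the origin.

We use two kinds of bounds for smooth functions on $\Omega\setminus\{0\}$. For a
small $\rho>0$ put $K=\rho^{-5}$ and $r_\rho=\min\{|x|,\rho\}$. Write
\begin{align*}
 g\in\mathcal C^J&\quad\text{if}\quad
   |\partial^\beta g|\le C_\beta\min\{1,|x|\}^{J-4|\beta|},\\
 g=O_J(M)&\quad\text{if}\quad
   |\partial^\beta g|\le C_\beta M(r_\rho/\rho)^Jr_\rho^{-5|\beta|},
\end{align*}
for all $\beta$, with constants independent of $\rho$. Thus
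$U_k\in\mathcal C^{-4(k+1)}$. A derivative maps $O_J(M)$ to $O_{J-5}(KM)$.
Multiplication by an element of $\mathcal C^{-s}$, $s\ge0$, maps it to
$O_{J-s}(\rho^{-s}M)$. On $\RR^3$, all pointwise bounds in this section include
the factor $\langle x\rangle^{-3}$. We apply $\PP$ only to compactly supported or
quadratic terms, and for these the factor is $\langle x\rangle^{-6}$.

Let $\chi\in C_c^\infty(B_2)$ equal one on $B_1$, and put $\chi_\rho=\chi(\cdot/\rho)$.
Off the diagonal, $\PP$ has the kernel $\mathcal K=-\nabla^2G$. For an integer
$J\ge0$ and $g=O(|x|^{J+1})$, define
\[
 T_Jg(x)=\sum_{|\beta|<J}\frac{x^\beta}{\beta!}\int(\partial^\beta\mathcal K)(-y)g(y)\,dy,
 \qquad \PP_Jg=\PP g-\chi_\rho T_Jg .
\]
The polynomial $T_Jg$ lies in the space $\mathcal H_J$ of gradients of harmonic
polynomials of degree at most $J$. If $g$ vanishes near the origin, it is the
Taylor polynomial of $\PP g$.

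\begin{lemma}[Projection near the singular point]\label{lem:proj}
If $g=O_{J+1}(M)$, then
\[
 \PP_Jg=O_J(M|\log\rho|),\qquad \sup_{B_\rho}|T_Jg|\le CM|\log\rho| .
\]
If $\Sigma=O_{J+6}(M)$, then $\sup_{B_\rho}|T_J\Div\Sigma|\le CM/\rho$. If
$g\in\mathcal C^{J+1}$ and $T_Jg=0$, then $\PP g\in\mathcal C^J$.
\end{lemma}
The proof is in Appendix~\ref{app}.

\subsection{Raising the order of vanishing}
We say that $V_0$ has property $(\mathrm H_n)$ if it is smooth, divergence free
and compactly supported in $B_\eps\setminus\{0\}$, and \eqref{eq:rec} gives
\[
 V_k\in\mathcal C^{10(n-k)}\qquad(0\le k\le n).
\]
The field $V_0=0$ has property $(\mathrm H_1)$.

\begin{lemma}[Induction step]\label{lem:step}
Suppose $V_0$ has property $(\mathrm H_n)$, $n\ge1$. For every small $\rho$ there
is a field $V_0'$ with property $(\mathrm H_{n+1})$ such that
$\|V_k'-V_k\|_{C^m}\to0$ as $\rho\to0$, whenever $2k+m\le n-1$.
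\end{lemma}

\begin{proof}
Put
\[
 J_k=10(n+1-k),\qquad A=\rho^{1/4}K^{1-n},\qquad M_k=A^2K^{2k}.
\]
Below, $0\le k\le n-1$ and $J=J_{k+1}$. We take $V_0'=V_0+Z_0$, where $Z_0$ is a
sum of waves with finitely many parameters. We define $V'_{k+1}$ by
\eqref{eq:rec} with $\PP_J$ in place of $\PP$. We then choose the parameters so
that $T_JN_k(V')=0$ for each $k$.

\emph{Step 1: cutting off the old sequence.}
Let $\hat V_k=(1-\chi_\rho)V_k$ and
$e_k=\Delta\hat V_k+\PP_JN_k(\hat V)-(k+1)\hat V_{k+1}$. Put
$\eta_k=\rho^{10(n-k-1)}=\rho^{-1/2}M_k$. We claim that
\begin{equation}\label{eq:old}
 e_k=O_J(\eta_k),\qquad \sup_{B_\rho}|T_JN_k(\hat V)|\le C\eta_k .
\end{equation}
By \eqref{eq:rec},
\[
 e_k+\chi_\rho T_JN_k(\hat V)
 =(k+1)\chi_\rho V_{k+1}-\Delta(\chi_\rho V_k)+\PP\bigl(N_k(\hat V)-N_k(V)\bigr).
\]
The last bracket is supported in $B_{2\rho}$ and is $O_1(\rho^2\eta_k)$. By
$(\mathrm H_n)$ and Lemma~\ref{lem:proj}, the right side is $O_0(\eta_k)$. On
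$B_\rho$ the left side equals $\PP N_k(\hat V)$. Write
$N_k(\hat V)=-\chi_\rho F_k+g$, so that $g=0$ on $B_\rho$. Since $F_k$ is flat,
$\chi_\rho F_k=O_{J+1}(\rho^N)$ for every $N$, and Lemma~\ref{lem:proj} makes its
contribution negligible. Hence $\PP g$ is harmonic and bounded by $C\eta_k$ on
$B_\rho$. Interior estimates bound its Taylor polynomial and its Taylor
remainder. This proves \eqref{eq:old}.

\emph{Step 2: the waves.}
Let $Q=B_1(4e_1)$. A \emph{wave of size $M$} is a field
$g=\operatorname{Re}(ze^{i\mu Kx_l})$, $1\le\mu\le n$, whose amplitude is supported
in $\rho Q$ and satisfies $|\partial^\beta z|\le C_\beta M\rho^{-4|\beta|}$. It is
$O_{J'}(M)$ for every $J'$. On amplitudes, $\Delta$ acts as
$-\mu^2K^2(1-\mathcal R)$, where $\mathcal R$ multiplies the size by $O(\rho)$.
Let $\Phi$ be the wave with amplitude $-(\mu K)^{-2}\sum_{s<N}\mathcal R^sz$. Then
\[
 g=\nabla\Div\Phi+g^\sharp+g^\flat,\qquad g^\sharp=-\curl\curl\Phi,
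\]
where $g^\flat$ is a wave of size $\rho^NM$. The wave $g^\sharp$ is divergence
free and has amplitude $z-z_le_l$, up to size $\rho M$. Moreover,
\begin{equation}\label{eq:sharp}
 \PP_Jg=g^\sharp+\PP_Jg^\flat,\qquad T_Jg=T_Jg^\flat .
\end{equation}
We fix $N$ with $\rho^NK^2\le A$ and extend $\sharp,\flat$ to sums of waves.

Fix $0\ne\psi\in C_c^\infty(Q)$ and a finite-dimensional space
$\mathcal M\subset C^\infty(\overline Q)$, chosen in Step~4. For
$h_1,\dots,h_n\in\mathcal M$ with $|h_\mu|\le1/2$, put
$b_{\mu1}=\psi\sqrt{1+h_\mu}$ and $b_{\mu2}=b_{\mu3}=\psi$. With $x_4=x_1$, set
\[
 Z_0=\sum_{\mu=1}^n\sum_{j=1}^3
 \bigl(\sqrt2A\,b_{\mu j}(x/\rho)\cos(\mu Kx_{j+1})\,e_j\bigr)^\sharp .
\]
The fields $\mathcal U_i=U_i+\hat V_i$ lie in $\mathcal C^{-4(i+1)}$ uniformly in
$\rho$. Define
\[
 (k+1)Z_{k+1}=\Delta Z_k+g_k^\sharp,\qquad
 g_k=-\Div\sum_{i+l=k}(\mathcal U_i\otimes Z_l+Z_l\otimes\mathcal U_i).
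\]
By induction, $Z_k$ has size $AK^{2k}$ and $g_k$ has size $\rho AK^{2k+2}$. So
$g_k^\flat$ has size $M_k$. Up to a relative error $O(\rho)$, the $(\mu,j)$ term
of $Z_k$ is $(-\mu^2K^2)^k/k!$ times that of $Z_0$. Therefore
\begin{equation}\label{eq:ZZ}
 M_k^{-1}\sum_{i+l=k}Z_i\otimes Z_l
 =\sum_{\mu=1}^n\frac{(-2\mu^2)^k}{k!}\,
  \bigl[\psi^2(I+h_\mu e_1\otimes e_1)\bigr](x/\rho)+\mathrm{osc}+O(\rho).
\end{equation}
The terms in $\mathrm{osc}$ are fixed smooth functions of $x/\rho$ times
oscillations of frequency at least $K$.

\emph{Step 3: the remainder.}
Write $V'_k=\hat V_k+Z_k+W_k$. Then $W_0=0$ for small $\rho$, and
$N_k(V')=N_k(\hat V)+g_k-\Div\Sigma_k$, where
\[
 \Sigma_k=\sum_{i+l=k}\bigl[\mathcal U_i\otimes W_l+W_l\otimes\mathcal U_i
                +(Z_i+W_i)\otimes(Z_l+W_l)\bigr].
\]
By \eqref{eq:sharp},
$(k+1)W_{k+1}=\Delta W_k+e_k+\PP_J(g_k^\flat-\Div\Sigma_k)$. We claim that
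\begin{equation}\label{eq:W}
 W_k=O_{J_k}(M_kK^{-1}|\log\rho|),\qquad
 \Sigma_k=\sum_{i+l=k}Z_i\otimes Z_l+O_{J+6}(M_k\rho|\log\rho|).
\end{equation}
The first bound up to index $k$ gives the second, since
$J_l-4(i+1)\ge J+6$ and $\rho^{-4(i+1)}M_lK^{-1}\le\rho M_k$ when $i+l=k$. Then
$\Div\Sigma_k=O_{J+1}(KM_k)$. Lemma~\ref{lem:proj} and \eqref{eq:old} give the
first bound at index $k+1$.

\emph{Step 4: the choice of parameters.}
Let $\mathcal D_k(y)=\rho M_k^{-1}(T_JN_k(V'))(\rho y)\in\mathcal H_J$. By
\eqref{eq:old}, \eqref{eq:sharp}, \eqref{eq:W} and Lemma~\ref{lem:proj}, all
contributions to $\mathcal D_k$ other than that of \eqref{eq:ZZ} tend to zero
with $\rho$. The oscillating terms in \eqref{eq:ZZ} are negligible after one
integration by parts. The term $\psi^2I$ contributes zero, since its divergence
is a gradient supported away from the origin. After rescaling, $G$ tends to
$\Gamma$. Thus, uniformly in the parameters,
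\begin{equation}\label{eq:D}
 \mathcal D_k=\sum_{\mu=1}^n\frac{(-2\mu^2)^k}{k!}\,\mathcal T_Jh_\mu+o(1).
\end{equation}
Here $\mathcal T_Jh$ is the Taylor polynomial of degree less than $J$ of
$\nabla\partial_1^2\Gamma*(\psi^2h)$ at the origin.

The map $\mathcal T_J:C^\infty(\overline Q)\to\mathcal H_J$ is onto. Indeed, each
functional on $\mathcal H_J$ has the form $\nabla H\mapsto(P(\partial)H)(0)$, with
$P$ a harmonic polynomial. If it annihilates the range, then
$\partial_1^2P(\partial)\Gamma$ vanishes on an open set. By Lemma~\ref{lem:green},
$|\xi|^2$ divides $\xi_1^2P$, so $P=0$.

Choose $\mathcal M$ so that $\mathcal T_{J_1}\mathcal M=\mathcal H_{J_1}$. The
Vandermonde matrix $((-2\mu^2)^k)$ is invertible. Hence the linear part of
\eqref{eq:D} maps $\mathcal M^n$ onto $\bigoplus_k\mathcal H_{J_{k+1}}$. Restrict
the parameters to a small ball in a complement of its kernel. The $\mathcal D_k$
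are continuous there, so Brouwer's theorem gives a common zero for small $\rho$.

At this zero, $V'$ satisfies \eqref{eq:rec} itself. Now fix $\rho$. If
$V'_l\in\mathcal C^{J_l}$ for $l\le k$, then $\Delta V_k'$ and $N_k(V')$ lie in
$\mathcal C^{J_k-8}$. The last part of Lemma~\ref{lem:proj} gives
$V'_{k+1}\in\mathcal C^{J_{k+1}}$. This also applies to $k=n$, since $J_{n+1}=0$
and $T_0=0$. We obtain $(\mathrm H_{n+1})$.

Finally, $V_k'-V_k=Z_k+W_k-\chi_\rho V_k$. If $2k+m\le n-1$, the first two terms
have $C^m$ norm $O(AK^{2k+m})=O(\rho^{1/4})$, because $J_k\ge5m$. The last has
$C^m$ norm $O(\rho^{10(n-k)-4m})$.
\end{proof}

\subsection{Summation}
\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Apply Lemma~\ref{lem:step} for $n=1,2,\dots$. At stage $n$ choose $\rho$ so that
the new waves lie in $B_{\eps/2}$ and the stated norms are at most $2^{-n}\eps$.
Each $V_k$ then converges in every $C^m$ norm to a smooth field that is flat at
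the origin. Hence $N_k(V)$ converges in $L^2$, and the limit satisfies
\eqref{eq:rec} for all $k$. On $\RR^3$, taking the curl of \eqref{eq:rec} shows
inductively that $\curl V_k=0$ outside $B_R$.

Let $V=\sum_k\theta((t-1)/s_k)(t-1)^kV_k$ be a Borel sum, with $\theta$ a cutoff
and $s_k\to0$ rapidly. It is divergence free and flat at $(1,0)$. By
\eqref{eq:tame}, the product $U\otimes V$ is smooth through that point. So
$\mathcal E=\NS(U+V,P)$ is smooth up to $t=1$. By \eqref{eq:rec}, its Taylor
coefficients at $t=1$ are gradients. Thus $\PP\mathcal E$ is flat on $\{t=1\}$.
On $\RR^3$ its curl is supported in $B_R$, and we localize it as in
Section~\ref{sec:imp}.

The derivative $\frac d{dt}\mathcal I(U+V)=\mathcal I(\mathcal E)$ is flat at $t=1$.
We can therefore make $\mathcal I(U+V)$ constant by adding $\sum c_i(t)\PP f_i$ to
$V$, with $c_i$ flat at $t=1$ and $f_i$ supported in $B_\eps$. This does not
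change the Taylor series of $V$. So the preceding conclusions remain valid, and
$\mathcal I(\bar F)=0$.
\end{proof}

\section{Stresses generated by the viscosity}\label{sec:alg}

For a unit vector $n$ put $S_n=3n\otimes n-I$. These matrices span $\Sy$, so we
can choose a basis $S_{n_1},\dots,S_{n_5}$. From now on, $\bar U$ is given by
Proposition~\ref{prop:flat}, and we assume that
\begin{equation}\label{eq:balls}
 D\bar U(1,x)=S_{n_i}\quad\text{for }x\in\mathcal B_i,\qquad 1\le i\le5 .
\end{equation}
The $\mathcal B_i$ are open balls whose closures are disjoint and avoid the
origin. We write $s\mathcal B$ for the union of the concentric balls with radii
multiplied by $s$.

\subsection{Strain at a distance}
A change of viscosity $\beta\in C_c^\infty(\frac14\mathcal B)$ produces the
acceleration $Y_\beta=\PP\Div(\beta D\bar U)$. This field is smooth up to $t=1$.
Outside $\supp\beta$,
\begin{equation}\label{eq:Y}
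 DY_\beta(t,x)=-2\nabla^2\int\beta(y)\,D\bar U(t,y):\nabla^2G(x-y)\,dy .
\end{equation}

\begin{lemma}[Spanning strains]\label{lem:span}
There are $\beta_1,\dots,\beta_N\in C_c^\infty(\frac14\mathcal B)$ with the
following property. For $t$ near $1$ and $x\notin\frac12\mathcal B$, the map
$\RR^N\to\Sy$, $\alpha\mapsto\sum\alpha_iDY_{\beta_i}(t,x)$, has a smooth right
inverse. Each derivative of this inverse is bounded, by $C\langle x\rangle^5$ on
$\RR^3$ and by a constant on $\TT^3$.
\end{lemma}
\begin{proof}
Fix $t=1$ and $x\notin\frac12\mathcal B$. Suppose $M\in\Sy$ is orthogonal to
$DY_\beta(1,x)$ for all $\beta$. By \eqref{eq:Y},
$(M:\nabla^2)(S_{n_1}:\nabla^2)G$ vanishes on an open set. Lemma~\ref{lem:green}
shows that $|\xi|^2$ divides $(M\xi\cdot\xi)(S_{n_1}\xi\cdot\xi)$. Both matrices
are trace free, so $M=0$. On any compact set of points $x$, finitely many $\beta$
therefore suffice, for all $t$ near $1$.

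On $\RR^3$ add one $\beta$ with integral one in each $\frac14\mathcal B_i$. For
large $x$, the field $|x|^5DY_\beta$ is a smooth function of $t$, $e=x/|x|$ and
$1/|x|$. At $t=1$ and $1/|x|=0$ it equals $\frac3{2\pi}\mathcal AS_{n_i}$, where
\[
 \mathcal AS=2S-10(Se\otimes e+e\otimes Se)+(Se\cdot e)(35e\otimes e-5I).
\]
The operator $\mathcal A$ on $\Sy$ has the eigenvalue $2$ on $\{Se=0\}$. It has
the eigenvalue $-8$ on the matrices $e\otimes e'+e'\otimes e$ with $e'\perp e$,
and $12$ on $S_e$. It is therefore invertible, and these five strains span $\Sy$
near infinity. If $\mathcal L$ denotes the map in the statement, take the right
inverse $\mathcal L^*(\mathcal L\mathcal L^*)^{-1}$.
\end{proof}

\subsection{Laminates}
For a unit vector $\xi$ and $S\in\Sy$, put
\[
 \zeta_\xi=S\xi-(S\xi\cdot\xi)\xi,\qquad
 \Pi_\xi S=\xi\otimes\zeta_\xi+\zeta_\xi\otimes\xi\in\Sy .
\]
Given $n$, let $\Xi_n$ consist of the five vectors
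$\xi=\frac{\sqrt3}2n+\frac12n'$, where $n'$ runs over the vertices of a regular
pentagon on the unit circle of $n^\perp$.

\begin{lemma}[A positive basis]\label{lem:lam}
For $S\in\Sy$ close to $S_n$, the matrices $\Pi_\xi S$, $\xi\in\Xi_n$, form a basis
of $\Sy$. In this basis $S=\sum q_\xi\Pi_\xi S$ with smooth coefficients
$q_\xi(S)\ge1/4$.
\end{lemma}
\begin{proof}
A direct computation gives
\[
 \Pi_\xi S_n=\tfrac98(n\otimes n-n'\otimes n')
            -\tfrac{3\sqrt3}8(n\otimes n'+n'\otimes n).
\]
Take the discrete Fourier transform over the five vertices. The zero mode gives
$\sum_\xi\Pi_\xi S_n=\frac{45}{16}S_n$. The modes $\pm1$ give the matrices
$n\otimes e'+e'\otimes n$ with $e'\perp n$. The modes $\pm2$ give the trace-free
matrices on $n^\perp$. This proves the lemma at $S_n$, with $q_\xi=16/45$. The
general case follows by continuity.
\end{proof}

\section{The correction on one window}\label{sec:window}

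\subsection{Window coordinates}
Fix a time $t_*$ close to $1$, and put $\tau=1-t_*$ and $\ell=\tau^4$. On the
window $[t_*,t_*+3\ell^2]$ we replace each velocity $u$ by
$\ell u(t_*+\ell^2t,\ell x)$ and keep the same letters. Now $0\le t\le3$. The
torus has period $1/\ell$, and the Sobolev constants below are uniform in $\ell$.
By \eqref{eq:tame}, all derivatives of $\bar U$ are uniformly bounded. All norms
of $\bar F$ are flat in $\ell$. We write $S=D\bar U$.

Let $\mathcal S(t,s)$ be the propagator of
$Lw=\Delta w-\PP\Div(\bar U\otimes w+w\otimes\bar U)$. Put
\[
 \mathcal G\Sigma(t)=\int_0^t\mathcal S(t,s)\PP\Div\Sigma(s)\,ds,\qquad
 X^m=L^\infty_tH^m_x\cap L^2_tH^{m+1}_x .
\]
The standard energy estimates give, for integers $m'\le m$ of either sign,
\begin{equation}\label{eq:lin}
 \|\mathcal S(t,s)\|_{H^{m'}\to H^m}\le C(t-s)^{-(m-m')/2},\qquad
 \|\mathcal G\Sigma\|_{X^m}\le C\|\Sigma\|_{L^2_tH^m_x}.
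\end{equation}

We allow an external force $\vartheta(t)\bar F$ in \eqref{eq:NSv}, where
$0\le\vartheta\le1$ is smooth. For Theorem~\ref{thm:main} we take $\vartheta=0$.
The difference $v=u-\bar U$ then solves
\begin{equation}\label{eq:v}
 v=v^0+\mathcal G(aS+aDv-v\otimes v)
   -\int_0^t\mathcal S(t,s)(1-\vartheta)\PP\bar F\,ds,
 \qquad v^0=\mathcal S(t,0)v(0).
\end{equation}

On $\RR^3$, fix $R_0$ so that $B_{R_0}$ contains the balls $\mathcal B_i$ and the
supports of $\curl\bar U$ and $\bar F$, in the original variables. In those
variables we will assume that, at time $t_*$,
\begin{equation}\label{eq:tail}
 |\curl v|\le C_*e^{R-|x|}\quad\text{for }|x|\ge R,\qquad R_0\le R\le\ell^{-3}.
\end{equation}
The constant $C_*$ is fixed in Section~\ref{sec:final} and depends only on
$\bar U$. Finally, fix $\gamma\in C_c^\infty((1,1+\eps))$ with $\int\gamma^2=1$.

\begin{proposition}[One window]\label{prop:window}
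There are a constant $C_0$ and a positive flat function $\varphi(\ell)$ such that
the following holds for small $\ell$. Let $v(0)$ be divergence free, with
$\mathcal I(v(0))=0$ and
\[
 \|v(0)\|_{H^3}\le E,\qquad 0<E\le\ell^{C_0}.
\]
On $\RR^3$ assume \eqref{eq:tail}. Then there is a smooth $a$, supported in time
in $\supp\gamma$, for which \eqref{eq:v} has a solution on $[0,3]$ satisfying
\begin{gather}
 \|a\|_{C^m}\le C_m\ell^{-C_m}\sqrt E,\qquad
 \|v\|_{X^3}\le\ell^{-C}\sqrt E+\varphi(\ell),\label{eq:cost}\\
 \|v(3)\|_{H^3}\le C\ell E+\varphi(\ell).\label{eq:gain}
\end{gather}
On $\RR^3$, $a$ is supported in $B_{R+2/\tau}$ in the original variables.
\end{proposition}

\subsection{The viscosity}
We call a field on $[1,2]$ \emph{slow of size $M$} if each of its time
derivatives is bounded in each $H^m$ by a constant times $M$. The constants may
depend on the orders, but not on $\ell$ or $E$. Sizes multiply under products,
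and multiplication by $S$ preserves them. By \eqref{eq:lin}, $v^0$ is slow of
size $E$. In the sizes $\ell^{-C}E$ below, the exponent $C$ does not depend on the
order of differentiation.

\begin{lemma}[The error as a stress]\label{lem:stress}
There is an $\Sy$-valued field $\Sigma$, slow of size $\ell^{-C}E$, such that
$\|\PP\Div\Sigma+v^0\|_{H^3}$ is flat in $\ell$, uniformly on $[1,2]$. On $\RR^3$
it is supported in $B_{R+2/\tau}$ in the original variables.
\end{lemma}
On the torus $v^0$ has mean zero, and we take $\Sigma=-D\Delta^{-1}v^0$. The case
of $\RR^3$ is treated in Appendix~\ref{app}.

Write $Y\alpha=\PP\Div(\alpha S)$, and regard $\beta_i$ and $\mathcal B$ as
rescaled. Choose $\psi_1\in C_c^\infty(\frac34\mathcal B)$ equal to one near the
closure of $\frac12\mathcal B$. Choose $\psi_2\in C_c^\infty(\mathcal B)$ equal to
one on $\frac34\mathcal B$. By Lemma~\ref{lem:span} there are slow functions
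$\alpha_i$ of size $\ell^{-C}E$, supported in $\supp\Sigma$, with
\[
 \sum_i\alpha_i\,DY\beta_i=(1-\psi_1)\Sigma .
\]
The $\Sy$-valued field $\Sigma'=\psi_1\Sigma+\sum_i\beta_i\,DY\alpha_i$ is supported
in $\frac34\mathcal B$ and is slow of size $\ell^{-C}E$.

On $\mathcal B_i$ let $\xi$ range over $\Xi_{n_i}$. There $\ell^{-2}S$ is close to
$S_{n_i}$. By Lemma~\ref{lem:lam}, $\Sigma'=\sum s_\xi\Pi_\xi S$ and
$S=\sum q_\xi\Pi_\xi S$, where $s_\xi$ is slow of size $\ell^{-C}E$. Take
$\Lambda=\ell^{-C-1}E$, and put
\[
 c_0=\Lambda\psi_2^2,\qquad
 b_\xi=\psi_2\sqrt{\Lambda q_\xi-s_\xi}.
\]
The square root is smooth because $s_\xi/\Lambda$ has size $\ell$ and
$q_\xi\ge1/4$. We have $c_0S-\sum b_\xi^2\Pi_\xi S=\Sigma'$. Hence
\begin{equation}\label{eq:match}
 c_0S+\sum_i(\alpha_i\,DY\beta_i-\beta_i\,DY\alpha_i)-\sum_\xi b_\xi^2\,\Pi_\xi S=\Sigma .
\end{equation}

Choose $C_1\ge0$ so that, with $\sigma=\ell^{-C_1}\sqrt E$, the functions
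$E^{-1/2}\alpha_i$, $E^{1/2}\beta_i$ and $b_\xi$ are slow of size $\sigma$, and $c_0$
is slow of size $\sigma^2$. Put $K=\ell^{-4C_1-2}$. The change of viscosity is
$a=a_0+a_1+a_2$, where
\begin{equation}\label{eq:a}
\begin{aligned}
 a_0&=\gamma^2c_0,\qquad\qquad
 a_2=\sqrt2\,\gamma\sum_\xi b_\xi\cos(K\xi\cdot x),\\
 a_1&=\gamma\sum_{j=1}^N\sqrt{2jK}\,
   \bigl(E^{-1/2}\alpha_j\sin(jKt)+E^{1/2}\beta_j\cos(jKt)\bigr).
\end{aligned}
\end{equation}
On the torus, the phases in $a_2$ are defined in coordinates on each ball. The
bound for $a$ in \eqref{eq:cost} and the support statements are immediate.

\subsection{The linear and quadratic responses}
\begin{proof}[Proof of Proposition~\ref{prop:window}]
Let $v_1=\mathcal G(a_1S)$, $v_2=\mathcal G(a_2S)$ and $v^1=v_1+v_2$.

\emph{Step 1: the response to the time oscillation.}
If $g$ is slow and divergence free, then
$\partial_s[\mathcal S(t,s)g(s)]=\mathcal S(t,s)(\partial_s-L)g$, and
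$(\partial_s-L)g$ is slow of the same size. Two integrations by parts in time give
$\|v_1-w_1\|_{L^\infty_tH^1_x}\le C\sigma K^{-3/2}$, where
\[
 w_1=\gamma\sum_j\sqrt{\frac2{jK}}\,
  \bigl(-E^{-1/2}Y\alpha_j\cos(jKt)+E^{1/2}Y\beta_j\sin(jKt)\bigr).
\]
For $t\ge2$ there are no boundary terms, and we may integrate by parts any
number of times.

\emph{Step 2: the response to the laminates.}
Put
\[
 w_2=-\sqrt2\,\gamma K^{-1}\sum_\xi b_\xi\sin(K\xi\cdot x)\,\zeta_\xi .
\]
A slow field of size $M$ times a spatial oscillation of frequency comparable to
$K$ has $H^{-m}$ norm at most $C_mMK^{-m}$. By the definition of $\zeta_\xi$,
\[
 \Div(a_2S)+\Delta w_2
 =\nabla\Bigl(\sqrt2\,\gamma\sum_\xi b_\xi(S\xi\cdot\xi)\cos(K\xi\cdot x)\Bigr)
  +O_{H^{-1}}(\sigma/K).
\]
Since $\zeta_\xi\perp\xi$, the fields $w_2$, $\partial_tw_2$ and $\Div w_2$ are all
$O(\sigma/K)$ in $L^2$. Thus $\|w_2-\PP w_2\|_{H^1}\le C\sigma/K$, and $\PP w_2$
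solves the equation of $v_2$ up to $O(\sigma/K)$ in $H^{-1}$. The energy estimate
gives $\|v_2-w_2\|_{L^2_tH^1_x}\le C\sigma/K$.

For $t\ge5/2$ we can use the smoothing in \eqref{eq:lin} from any negative
Sobolev space. Together with Step~1, this gives
\begin{equation}\label{eq:dead}
 \|v^1(t)\|_{H^3}\le C_M\sigma K^{-M}\qquad(5/2\le t\le3,\ M\ge0).
\end{equation}

\emph{Step 3: the quadratic stress.}
Let $\mathcal Q=(a_1+a_2)Dv^1-v^1\otimes v^1$. By Steps~1 and~2,
\[
 \|\mathcal Q-(a_1+a_2)D(w_1+w_2)\|_{L^1_{t,x}}\le C\sigma^2K^{-1/2}.
\]
Since $L^1\subset H^{-2}$, the part of this difference with $t\le5/2$ contributes
$O(\sigma^2K^{-1/2})$ to $\mathcal G\mathcal Q(3)$ in $H^3$. For $t\ge5/2$ we have
$\mathcal Q=-v^1\otimes v^1$, which is negligible by \eqref{eq:dead}.

Expanding the remaining products gives
\begin{align*}
 a_1Dw_1&=\gamma^2\sum_j(\alpha_j\,DY\beta_j-\beta_j\,DY\alpha_j)+\mathrm{osc}_t,\\
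 a_2Dw_2&=-\gamma^2\sum_\xi b_\xi^2\,\Pi_\xi S+\mathrm{osc}_x+O_{L^2}(\sigma^2/K).
\end{align*}
The terms $\mathrm{osc}_t$ and $\mathrm{osc}_x$ are slow fields of size $\sigma^2$
times oscillations in $t$ or in $x$, of frequency comparable to $K$. One
integration by parts shows that they contribute $O(\sigma^2/K)$. The cross terms
$a_1Dw_2$ and $a_2Dw_1$ oscillate in $x$, with amplitude at most
$\sigma^2K^{1/2}$. They contribute $O(\sigma^2K^{-1/2})$. By \eqref{eq:match},
\[
 \mathcal G(a_0S+\mathcal Q)(3)=\mathcal G(\gamma^2\Sigma)(3)+O_{H^3}(\sigma^2K^{-1/2}).
\]
Now $\mathcal S(3,t)v^0(t)=v^0(3)$ and $\int\gamma^2=1$. By Lemma~\ref{lem:stress},
$\mathcal G(\gamma^2\Sigma)(3)$ equals $-v^0(3)$ up to a flat error.

\emph{Step 4: the nonlinear equation.}
Put $\eta=\sigma K^3$, so that $\|a\|_{L^\infty_tH^3_x}\le C\eta$. If $C_0$ is
large, then $\eta$ is small. Since $H^3$ is an algebra, \eqref{eq:lin} makes
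\eqref{eq:v} a contraction on a small ball of $X^3$. Let $\varphi$ denote a
positive flat function, which we enlarge when needed. Then
$\|v\|_{X^3}\le C\eta+\varphi$, which completes \eqref{eq:cost}. Both $v^0$ and
$\mathcal G(a_0S)$ are $O(\sigma^2)$. Substituting twice in \eqref{eq:v} gives, in
$X^3$,
\[
 v=v^1+O(\eta^2+\varphi),\qquad
 v=v^0+v^1+\mathcal G(a_0S+\mathcal Q)+O(\eta^3+\varphi).
\]
At $t=3$ the term $v^1$ is flat by \eqref{eq:dead}, and Step~3 cancels $v^0$. Hence
\[
 \|v(3)\|_{H^3}\le C\sigma^2K^{-1/2}+C\sigma^3K^9+\varphi .
\]
Our choice of $K$ gives $\sigma^2K^{-1/2}=\ell E$. Also
$\sigma^3K^9=\ell^{-3C_1}K^9E^{3/2}\le\ell E$ if $C_0$ is large. This proves
\eqref{eq:gain}.
\end{proof}

\section{The viscosity and finite-time blowup}\label{sec:final}

We return to the original variables. Given $t_0$ close to $1$, define
\[
 \tau_j=1-t_j,\qquad \ell_j=\tau_j^4,\qquad t_{j+1}=t_j+3\ell_j^2,\qquad
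 R_{j+1}=R_j+2/\tau_j .
\]
Then $t_j\uparrow1$, and $\ell_{j+1}/\ell_j$ is uniformly close to one. Since
$j\le\tau_j^{-8}$, we have $R_j\le\ell_j^{-3}$. Let $\vartheta$ be either zero, or a
smooth cutoff equal to one for $t\le t_0$ and to zero for $t\ge t_0+\ell_0^2$.

\begin{proposition}[Following the singular trajectory]\label{prop:follow}
Assume \eqref{eq:balls}, and fix $m$ and $\eps$. If $t_0$ is close enough to $1$,
there is a smooth function $a$ with the following properties. Equation
\eqref{eq:NSv} with the added force $\vartheta\bar F$ has a smooth solution $u$ on
$[t_0,1)$ with $u(t_0)=\bar U(t_0)$. All derivatives of $u-\bar U$ are flat in
$1-t$, in $L^2$ and in $L^\infty$. The fields $a$ and $\Div(aDu)$ extend smoothly by
zero outside $(t_0,1)$ and have $C^m$ norm less than $\eps$. They vanish outside
a set of times of measure $\eps(1-t_0)$. On $\RR^3$ they are Schwartz functions.
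\end{proposition}

\begin{proof}
Put $E_0=\varphi(\ell_0)$ and $E_{j+1}=E_j/4+2\varphi(\ell_j)$. For any given $N$, we
have $E_j\le\ell_j^N$ for all $j$ once $t_0$ is close to $1$. For fixed $t_0$, the
sequence $E_j$ is flat in $\ell_j$. Both facts follow by induction from
$\ell_{j+1}/\ell_j\to1$.

We apply Proposition~\ref{prop:window} on the successive windows, with $E=E_j$
and $R=R_j$, starting from $v(t_0)=0$. The $H^3$ norms in the coordinates of two
consecutive windows differ by a factor of at most two. So \eqref{eq:gain}
propagates the bound $E_j$. The condition $\mathcal I(v)=0$ persists because
$\mathcal I(\bar F)=0$.

It remains to check \eqref{eq:tail} on $\RR^3$. For $N$ large, \eqref{eq:cost}
gives $\|v\|_{C^1}\le1$ on $[t_0,t_j]$. On this interval and for $|x|\ge R_j$, the
viscosity is one and the force is zero. There $u$ and $\nabla u$ are bounded by a
constant depending only on $\bar U$. The field $\omega=\curl u=\curl v$ vanishes
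at $t_0$ and satisfies
\[
 \partial_t|\omega|+u\cdot\nabla|\omega|\le\Delta|\omega|+C|\omega| .
\]
The maximum principle with the barrier $C'e^{C'(t-t_0)}e^{R_j-|x|}$ gives
\eqref{eq:tail}, with $C_*$ depending only on $\bar U$. The induction therefore
continues for all $j$.

On each window $a$ vanishes near both ends, so the pieces form a smooth function
for $t<1$. By \eqref{eq:cost}, each derivative of $a$ is bounded by a fixed power
of $\ell_j^{-1}$ times $\sqrt{E_j}$. Thus $a$ is flat at $t=1$, and it is small in
any given $C^{m'}$ norm if $N$ is large. On $\RR^3$ its support has radius at most
$\ell_{j+1}^{-3}$, so it is a Schwartz function.

In window coordinates, the coefficients of the equation for $v$ have bounded
derivatives of every order. Higher energy estimates on two consecutive windows
turn the flat bound for $\|v\|_{X^3}$ into flat bounds for all derivatives of $v$.
On $\supp\gamma$, the same estimates bound $v$ in $C^{m+2}$ in terms of finitely
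many derivatives of $a$, uniformly in $t_0$. Together with \eqref{eq:tame}, this
proves the assertions about $\Div(aDu)$. The measure of the set of times follows
from the support of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For small $\kappa$ put $u_\kappa(t,x)=\kappa^{-1}u_*(1+(t-1)/\kappa^2,x/\kappa)$. It is
supported in a ball $B_s$ with $s=O(\kappa)$, and its $L^2$ norm is
$O(\kappa^{1/2})$. On $\TT^3$ we periodize it.

As in \cite{CCN}, cut off a local vector potential of $U_0$ to obtain a
divergence-free field that vanishes on $B_{3s}$. In the shell
$B_{3s}\setminus\overline{B_{2s}}$, add the curls of cut-off quadratic potentials
so that the strain equals $S_{n_i}$ on five small balls. The resulting field
$\tilde U$ tends to $U_0$ in $L^2$ as $\kappa\to0$.

The fields $u_\kappa$ and $\tilde U$ have disjoint supports. Hence
$U=u_\kappa+\tilde U$ is a reference flow, by Theorem~\ref{thm:LR}. Apply
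Proposition~\ref{prop:flat} with $s$ in place of $\eps$. Since $V(1)$ is supported
in $B_s$, the field $\bar U$ satisfies \eqref{eq:balls}. For $\kappa$ small and then
$t_0$ close to $1$, we have $\|\bar U(t_0)-U_0\|_{L^2}<\eps$.

Apply Proposition~\ref{prop:follow} with $\vartheta=0$, and translate $t_0$ to
zero. This gives (i) and (iii), with $T=1-t_0$. The difference $u-u_\kappa$ is
smooth and bounded up to the terminal time. So $u$ is smooth away from $(T,0)$,
and \eqref{eq:rate} follows from Theorem~\ref{thm:LR}(b). The identity
\eqref{eq:energy} holds because $u\in C^\infty([0,T);H^\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:force}]
Take $U_0=0$ and construct $\bar U$ as above, with $\kappa$ small. For (ii),
restrict $\bar U$ to $[t_0,1)$. Its energy is small, its force is supported in
$B_\eps$, and $\|\bar F\|_{C^m([t_0,1]\times\RR^3)}\to0$ as $t_0\uparrow1$.

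For (i), use $\theta(t)\bar U$, where $\theta=0$ near $t=0$ and $\theta=1$ for
$t\ge1/2$. The curl of its residual has compact support, so
Section~\ref{sec:imp} gives a compactly supported force. This force equals
$\bar F$ for $t\ge1/2$, and it extends smoothly by zero for $t\ge1$.

For (iii), follow the solution in (i) up to time $t_0$. Then apply
Proposition~\ref{prop:follow} with the nonzero cutoff $\vartheta$. The force
vanishes for $t\ge t_0+\ell_0^2$. In all three cases the energy identity gives
bounded energy and finite dissipation.
\end{proof}

\appendix
\section{Projection estimates and compactly supported stresses}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
We use $|\partial^\beta\mathcal K(y)|\le C_\beta|y|^{-3-|\beta|}$. The coefficients of
degree $j<J$ in $T_Jg$ are bounded by
\[
 CM\int|y|^{-3-j}(r_\rho(y)/\rho)^{J+1}\,dy\le CM\rho^{-j}|\log\rho| .
\]
On $\RR^3$ the decay factor makes this integral converge at infinity. For
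$g=\Div\Sigma$, an integration by parts replaces $|y|^{-3-j}$ by $|y|^{-4-j}$ and
gives $CM\rho^{-1-j}$. These are the two bounds for $T_J$.

To estimate $\partial^\beta\PP_Jg$ at a point with $|x|=r$, split $g$ by a smooth
cutoff at distance comparable to $r_\rho^5$ from that point. The near part is
bounded by $CM(r_\rho/\rho)^{J+1}r_\rho^{-5|\beta|}$, using one more derivative of
$g$. In the other part we differentiate the kernel. If $r\ge\rho$, this gives
$CM\rho^{-5|\beta|}|\log\rho|$, as required.

Let $r<\rho$. The region $|y|\le2r$ contributes at most
$CM(r/\rho)^{J+1}r^{-5|\beta|}|\log r|$ to $\partial^\beta\PP g$ and to
$\partial^\beta T_Jg$. This suffices because $(r/\rho)|\log r|\le C|\log\rho|$. For
$|y|>2r$, the kernel minus its Taylor polynomial has $\beta$th derivative at most
$Cr^{J-|\beta|}|y|^{-3-J}$. Its contribution is at most
$CM(r/\rho)^Jr^{-|\beta|}|\log\rho|$.

On $\RR^3$ and for large $|x|$, split at $|y-x|=|x|/2$. The decay
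$\langle y\rangle^{-6}$ of $g$ then gives the factor $\langle x\rangle^{-3}$. The
last assertion follows from the same proof, with $\rho$ fixed and the exponent
$5$ replaced by $4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stress} on $\RR^3$]
Let $\omega=\curl v^0$. Outside $B_{R_0}$ it solves
$\partial_t\omega+\bar U\cdot\nabla\omega-\omega\cdot\nabla\bar U=\Delta\omega$, with
bounded coefficients in the original variables. By \eqref{eq:tail} and the
maximum principle, $|\omega|\le Ce^{R-|x|}$ for $|x|\ge R$ throughout the window.
For window times in $[1,2]$, we interpolate on unit balls with the slow bounds
for $v^0$. It follows that $\langle x\rangle^4\omega$ is flat in
$H^3(|x|>R+1/\tau)$.

We now work in window coordinates. The ball $B_{R+2/\tau}$ becomes a ball
$\mathsf B$ of radius $\mathsf R\le2\ell^{-4}$. Let $\chi\in C_c^\infty(\mathsf B)$
have bounded derivatives and equal one on the image of $B_{R+1/\tau}$. The
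Bogovski\u\i{} operators of \cite{CM} are linear, preserve $C_c^\infty(\mathsf B)$,
and satisfy
\[
 h=\curl\mathcal A_2h+\mathcal A_3\Div h,\qquad
 \Div\mathcal A_3h'=h'\quad\text{if }\textstyle\int h'=0,
\]
for vector fields $h$ and scalars $h'$. By scaling, their norms on $H^m$ are at
most $C_m\mathsf R$.

Put $g=\mathcal A_2(\chi\omega)$. Then
$\omega-\curl g=(1-\chi)\omega+\mathcal A_3(\nabla\chi\cdot\omega)$ is flat in $H^3$
and in $L^1(\langle x\rangle^2dx)$. By the Biot--Savart law, $v^0-\PP g$ is flat in
$H^3$. Since $\mathcal I(v^0)=0$, the vector $\mathcal I(g)$ is flat as well.
Subtract the corresponding combination of the $f_i$, so that
$\int g=\int x\times g=0$.

Use $\mathcal A_3$ to write $g_i=\partial_jH_{ij}$. The antisymmetric part of $H$
has mean zero, because $\int x\times g=0$. So it equals $\partial_k\Theta_{ijk}$,
with $\Theta$ antisymmetric in $i,j$ and supported in $\mathsf B$. The tensor
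\[
 \tfrac12(H_{ij}+H_{ji})+\partial_k(\Theta_{ikj}+\Theta_{jki})
\]
is symmetric and has divergence $g$. Let $\Sigma$ be minus its trace-free part.
Then $\PP\Div\Sigma=-\PP g$. The map $\chi\omega\mapsto\Sigma$ is linear and
independent of time, and it costs a fixed power of $\mathsf R$. Hence $\Sigma$ is
slow of size $\ell^{-C}E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~Agrachev and A.~Sarychev, Navier--Stokes equations:
controllability by means of low modes forcing, \emph{J. Math. Fluid Mech.} 7
(2005), 108--152.

\bibitem{AB} L.~Alp\"oge and T.~Buckmaster, announcement of finite-time blowup
for the unforced Navier--Stokes equations, 2026, as reported in \cite{LR,NGS}.

\bibitem{BP} J.~Bourgain and N.~Pavlovi\'c, Ill-posedness of the Navier--Stokes
equations in a critical space in 3D, \emph{J. Funct. Anal.} 255 (2008),
2233--2247.

\bibitem{CCN} S.~Cao, Z.~Chi and P.~Nie, Density of forces producing
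Navier--Stokes blowup, arXiv:2609.10262.

\bibitem{CP} M.~P. Coiculescu and S.~Palasek, Non-uniqueness of smooth solutions
of the Navier--Stokes equations from critical data, arXiv:2503.14699.

\bibitem{CIV} P.~Constantin, M.~Ignatova and V.~Vicol, Regularity of
asymptotically axisymmetric solutions to the 3D Navier--Stokes equations with
analytic forcing, arXiv:2609.20803.

\bibitem{CM} M.~Costabel and A.~McIntosh, On Bogovski\u\i{} and regularized
Poincar\'e integral operators for de Rham complexes on Lipschitz domains,
\emph{Math. Z.} 265 (2010), 297--320.

\bibitem{DLS} C.~De Lellis and L.~Sz\'ekelyhidi, Jr., Dissipative continuous
Euler flows, \emph{Invent. Math.} 193 (2013), 377--407.

\bibitem{FM} G.~Francfort and F.~Murat, Homogenization and optimal bounds in
linear elasticity, \emph{Arch. Ration. Mech. Anal.} 94 (1986), 307--334.

\bibitem{LR} Z.~Lei and X.~Ren, A simplified proof of finite-time blowup of
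Navier--Stokes with smooth forcing, arXiv:2611.41379.

\bibitem{PartI} Z.~Lei and X.~Ren, Finite-time blowup for Navier--Stokes with
smooth forcing, Part I, arXiv:2609.35406.

\bibitem{PartII} Z.~Lei and X.~Ren, Finite-time blowup for Navier--Stokes with
smooth forcing, Part II, arXiv:2611.06869.

\bibitem{NGS} P.~K. Newton, J.~D. Gibbon and K.~R. Sreenivasan, Recent AI
constructions of Navier--Stokes singularities viewed in the light of classical
vortex dynamics, arXiv:2612.09131.

\bibitem{OpenAI} OpenAI, Finite time blowup for Navier--Stokes, preprint, 2026.

\bibitem{Plis} A.~Pli\'s, A smooth linear elliptic differential equation without
any solution in a sphere, \emph{Comm. Pure Appl. Math.} 14 (1961), 599--617.

\bibitem{Scheffer} V.~Scheffer, A solution to the Navier--Stokes inequality with
an internal singularity, \emph{Comm. Math. Phys.} 101 (1985), 47--85.

\bibitem{Shirikyan} A.~Shirikyan, Approximate controllability of
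three-dimensional Navier--Stokes equations, \emph{Comm. Math. Phys.} 266 (2006),
123--151.

\bibitem{SL} H.~J. Sussmann and W.~Liu, Limits of highly oscillatory controls and
the approximation of general paths by admissible trajectories, \emph{Proc. 30th
IEEE Conference on Decision and Control} (1991), 437--442.

\bibitem{Tao} T.~Tao, Finite time blowup for an averaged three-dimensional
Navier--Stokes equation, \emph{J. Amer. Math. Soc.} 29 (2016), 601--674.

\end{thebibliography}
\end{document}
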